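# Every orthogonal polyhedron unfolds: arbitrary genus with linear refinement

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that the surface of every orthogonal polyhedron, of any genus, can be cut open and laid flat in one piece without overlap. This was previously known for genus at most two and for special families. The cuts use a linear refinement of the vertex grid, with a constant independent of the genus. For polyhedra in general position, constant refinement suffices, which is new even in genus zero. The proof adapts the cycle-splicing method developed for hinged dissections of polyforms.

## 1. Introduction

An *orthogonal polyhedron* $P$ is a finite union of axis-parallel boxes whose boundary $S$ is a connected 2-manifold. The axis-perpendicular planes through its $n$ vertices are the *grid planes*. They divide $S$ into rectangular *cells*.

A *refinement of size $r$* adds at most $r$ parallel planes between consecutive grid planes, not necessarily evenly spaced. An *unfolding* cuts along the resulting edges so that the rectangles stay joined along whole sides in a tree and lie flat with disjoint interiors. As usual, the boundary of the unfolding may touch itself.

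### Previous results

Whether every polyhedron can be unfolded using arbitrary cuts is a well-known open problem [11, Open Problem 22.3]. The main progress on nonconvex polyhedra concerns the orthogonal case.

| Genus | Refinement | Source |
|---|---|---|
| 0 | exponential | Damian, Flatland, O'Rourke [7] |
| 0 | $O(n^2)$ | Damian, Demaine, Flatland [3] |
| 0 | $O(n)$ | Chang, Yen [2] |
| at most 2 | $O(n)$ | Damian, Demaine, Flatland, O'Rourke [5] |

The extension to higher genus was raised in [7]. The authors of [5] call it the natural endpoint of this line of investigation, and note that genus three already requires new techniques.

Constant refinement is known for special families, including orthostacks [1], Manhattan towers [8], orthogrids [4] and polycube trees [6]. It is also known for some families of arbitrary genus, such as well-separated orthographs [12].

### The new result

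Call a vertex *degenerate* if its total face angle is $3\pi$, or if it lies on an axis-parallel segment in $S$ that contains at least three vertices.

**Theorem.** *An orthogonal polyhedron of any genus with $\kappa$ degenerate vertices has an unfolding with refinement $O(\kappa+1)$. The implied constant is absolute. In particular:*

1. *Every orthogonal polyhedron has an unfolding with refinement $O(n)$.*
2. *Every orthogonal polyhedron without degenerate vertices has an unfolding with refinement $O(1)$.*

Part 1 settles the higher-genus problem. Part 2 applies, for example, whenever each vertex has three edges and no axis-parallel line contains three vertices. We do not settle whether constant refinement suffices for all orthogonal polyhedra.

### Method

Demaine, Demaine, Eppstein, Frederickson and Friedman [9] construct hinged dissections by cutting each tile of a polyform into a closed chain and splicing the chains along a spanning tree. The splices preserve a periodic pattern, so the same chain results whatever tree is used. They also turn a tree of hinges into a cycle by walking around it.

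We use the same plan with a different invariant. We cover $S$ by closed curves that alternate between two kinds of pieces. Each piece unfolds inside a vertical slab, so any alternating sequence of pieces unfolds without overlap. We then splice all the curves into one by walking around spanning trees, preserving the alternation.

Several other ingredients have precedents. Spirals that unfold monotonically come from [7], and changing direction at a vertex resembles the forced turns of [4]. Slab layouts are used for vertex-unfoldings in [10]. Our networks are modelled on train tracks [14], and the final exchange argument is the classical one for Euler tours [13].

## 2. One curve suffices

Call a cell an X-, Y- or Z-cell according to its normal. We also call X-cells *walls* and Z-cells *floors*. The degree of a grid vertex is its number of cells, or equivalently of grid edges. It is at most 6, and it equals 4 unless the point is a vertex of $P$.

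Let $\delta$ be the least distance between parallel grid planes, and put $\varepsilon=\delta/10$. Add planes at distance $\varepsilon$ on both sides of every grid plane. Each cell splits into nine *tiles*: four corner tiles, a *middle tile* along each edge, and a central tile. Tiles inherit the type of their cell. We always lay tiles out with the outer side of $S$ facing up.

Between consecutive grid planes perpendicular to $x$, the Y- and Z-cells form closed chains, joined across $x$-parallel edges. Remove the tiles that touch the two planes. Each chain becomes a flat cylinder, one tile wide, which we call a **hoop**. It has two boundary *circles*.

A **route** is a sequence of tiles outside the hoops in which consecutive tiles share a side. Repetitions are allowed. Its first and last tiles have specified sides on hoop circles, called its *ports*. A route is **good** if its tiles, laid out one after another, have disjoint interiors and lie in a vertical slab, with the first port on the left boundary and the last port on the right. The reverse of a good route is good.

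A **link** is a thin strip on $S$ that follows a good route from port to port. A **network** is the union of all hoops with finitely many disjoint links. We require it to be connected, and we require every tile outside the hoops to be visited by a link. Each boundary component of a network is a **hole**. The *size* of a hole is the number of long sides of links on it.

A **wiring** is a finite family of disjoint simple closed curves in a network such that:

- each curve alternately traverses a link, following its route, and crosses a hoop from one circle to the other;
- every link is traversed at least once.

A crossing of a hoop is a *passage*. Curves avoid tile corners and cross tile sides transversally. The **load** is the largest total number of crossings of a tile side.

**Lemma 1.** *If a network has a wiring of load at most $L$ that consists of one curve, then $P$ has an unfolding with refinement at most $15L$.*

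*Proof.* Divide every tile into $5L\times5L$ equal rectangles, called pixels. On each tile side, move the crossing points, keeping their order, to distinct positions among the middle $L$ pixels.

A tile contains at most $2L$ disjoint arcs of the curve. Fix a corner of the tile. Each arc cuts off a boundary interval avoiding this corner, and these intervals are nested or disjoint. For a given arc, let $h\le2L$ be the length of the longest nested chain of intervals whose largest member is its own.

Redraw the arc as a path of pixels. It goes straight inward to the $h$-th concentric layer, follows that layer alongside its interval, and goes straight out. These paths are disjoint. We obtain a cycle of distinct pixels with the same tile sequence as the curve. Open it at a port.

Attach the remaining pixels one at a time. A pixel in a hoop is attached to an already attached neighbour in the same hoop. Any other pixel is attached to such a neighbour in the same tile. The curve visits every hoop and every other tile, so this produces a tree containing all pixels.

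Now lay out the tree.

- The pixels belonging to one link traversal lie in the layout of its good route. Distinct tile visits do not overlap, and neither do distinct pixels attached to one visit.
- The pixels belonging to one passage lift to the universal cover of the hoop, which is an infinite vertical strip. They do not overlap, since they are distinct pixels of the hoop.

Each traversal or passage therefore occupies a vertical slab, which the curve enters on the left and leaves on the right. These slabs follow one another from left to right and have disjoint interiors. ∎

It remains to construct a network whose holes have size at most three (Sections 3 and 4), find a wiring of small load (Section 5), and splice it into one curve (Section 6).

## 3. The standard network

A **run** is a maximal path $v_0,e_1,v_1,\dots,e_q,v_q$ of $y$-parallel grid edges. We allow $q=0$, so the runs partition the grid vertices. The tiles touching a run form a cyclic sequence around it, its **ring**.

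Consecutive ring tiles share a side parallel to $x$ or $z$. For an X-tile both shared sides are parallel to $z$. For a Z-tile both are parallel to $x$. A Y-tile has one of each. Hence the ring consists of some number $k\ge1$ of **columns** YZ⋯ZY, separated by rows X⋯X. A column may have no Z-tiles, and a row may be empty. Each column lies along a hoop circle.

Choose one tile in each column as its **gate**. The choices will be specified in Section 4. We use two kinds of routes.

- A **side route** follows a ring from one gate to the next. It lays out as a vertical column, a horizontal row and a second vertical column, with the two ports facing outward. It is therefore good.
- The tiles in neither rings nor hoops form straight rows YX⋯XY, possibly with no X-tiles, midway between consecutive grid planes perpendicular to $z$. These **straight routes** are also good.

These routes meet only at gates, where two side routes turn away from each other. Draw them as disjoint links, called the *standard links*.

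Along a hoop circle, columns alternate with ports of straight routes. Each side route runs alongside the straight route that joins the same two Y-cells, and the two bound a hole of size 2. Each remaining hole surrounds a run and has size $k$, the number of columns in its ring.

The hoops and standard links form a connected set. Indeed, the side links of a ring connect all hoops bordering that ring. Two runs joined by an $x$-parallel grid edge border a common hoop. So do two runs joined by a $z$-parallel grid edge, because the straight route crossing that edge runs alongside a side route of each. Finally, the grid graph of $S$ is connected. Thus we have a network.

### The cells along a run

Direct a run from $v_0$ to $v_q$. Each edge has a wall or a floor on each side. An interior vertex has $2+a$ cells on the left and $2+b$ on the right, where the extra cells are Y-cells and $a+b\le2$. The edges of these Y-cells at the vertex alternate between the $x$- and $z$-directions. This gives three facts.

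**(F1)** The left side changes between wall and floor exactly when $a=1$. The right side changes exactly when $b=1$.

**(F2)** If the incoming edge has floors on both sides, then $a,b\le1$. Two Y-cells after a floor would use both $x$-directions, and the other floor already uses one.

**(F3)** If $q\ge1$, the cells around an end vertex, listed from one side of the run to the other, are XYZ, XYYX, ZYYZ or XYYYZ, up to reversal.

The ring has $2k$ Y-tiles. Counting them at the vertices gives

$$k=2+\tfrac12\sum_{i=0}^q(\deg v_i-4).$$

Suppose $k\ge4$. Then the run contains at least $k-2$ vertices of $P$. If it contains only two, both have degree 6. In either case, all its vertices of $P$ are degenerate. Consequently

$$K:=\sum_{\text{runs}}\max(k-3,0)\le\kappa. \tag{1}$$

## 4. Triangulating the holes

**Lemma 2.** *For a suitable choice of gates, one can add $K$ links so that every hole has size at most 3. Each added link visits each tile at most twice.*

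*Proof.* Distinct rings share no tiles, so fix one run with $k\ge4$. We choose one column as the *apex*. The $k-3$ columns other than the apex and its two neighbours are the *targets*. We join the apex to every target by disjoint links, called *diagonals*, drawn inside the cycle of side links. They divide the hole into holes of size 3.

We describe how diagonals move, how they end, how they travel, and finally how they start. The choice of apex in the last step ensures that no target begins at $v_0$. By reflection, we may exchange left and right before beginning.

**Step 1: Motion.** A diagonal follows edges of the run. Along an edge it uses the left or right middle tile, or both if it changes sides. It passes an interior vertex on the left or the right, using all corner tiles on that side.

Lay the diagonal out so that it enters its first port eastward. The edges it follows become segments. Give these *heading* $-1$, $0$ or $+1$ when they point south, east or north, respectively. Counting right angles shows that

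> passing a vertex on the left lowers the heading by $a$, and passing it on the right raises the heading by $b$.

A diagonal's route is good provided that:

- all headings lie in $\{-1,0,1\}$, and consecutive headings differ by at most 1;
- it uses at most four corner tiles at each visit to a vertex;
- it leaves its last port eastward.

To see this, note that the segments then form a path that never moves west or reverses. Nonconsecutive segments are at sup-norm distance at least $\delta$. The corner tiles occupy distinct quadrants of the squares of side $2\varepsilon$ centred at the path's vertices. The middle tiles occupy distinct rectangles beside the segments, between those squares. So no tiles overlap. All tiles lie between the vertical lines $\varepsilon$ west of the path's start and $\varepsilon$ east of its end, and these lines contain the ports.

On an edge, call a heading **ready** for a side if it has the following value.

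| | that side is a wall | that side is a floor |
|---|---|---|
| left side | $0$ | $-1$ |
| right side | $0$ | $+1$ |

**Step 2: Ending.** Each target lies on one side of the run. A column YY at $v_q$ is counted on the side of an adjacent wall, choosing the left if there are two. There are two possibilities.

- The target is preceded on its side by a wall. Its gate is its first tile, and the diagonal's *last edge* is the wall edge just before it.
- The target is preceded by a floor, across an interior vertex with cells ZYYZ on that side. Its gate is its first middle tile, and the last edge is the edge of that tile.

In both cases, a diagonal that is ready for the target's side on its last edge can leave eastward through the gate.

Order the diagonals from left to right as follows: first the left targets in order along the run, then the right targets in reverse order. With this order, each diagonal is outermost on its target's side when it ends.

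**Step 3: Travelling.** Call an interior vertex *forcing* if some side changes there from floor to wall and neither side changes from wall to floor. It *forces left* if the right side changes. Otherwise it *forces right*.

On each edge, assign each diagonal to the side forced by the next forcing vertex it will pass. If there is none, assign it to its target's side. On every edge, the diagonals assigned left precede those assigned right, because those ending before the next forcing vertex are outermost.

We maintain the invariant that every diagonal is ready for its assigned side. By (F1), the following cases cover all interior vertices. Assignments change only in case 4.

1. *Neither side changes.* Then $a=0$ or $b=0$. All diagonals pass on one side whose number is 0. No heading changes.

2. *There are changes, all from wall to floor.* Each diagonal passes on its assigned side. If that side changes, its heading goes from 0 to the ready value. Otherwise its heading is unchanged.

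3. *The sides change in opposite ways.* All diagonals pass on the side of the incoming wall. If this is the left, the headings $0,+1$ become $-1,0$, as required. The other case is its mirror image.

4. *The vertex is forcing.* Suppose it forces left, so $b=1$ and all diagonals passing it arrive ready for the left.
   - If the left side stays a wall, all pass on the left and keep heading 0.
   - If the left side changes from floor to wall, all pass on the right, and $-1$ becomes 0.
   - If the left side stays a floor, each passes on its newly assigned side. This gives $-1$ on the left and 0 on the right.

   In the first two subcases both outgoing cells are walls, so 0 is ready for either side. A vertex forcing right is the mirror image of the first or third subcase.

At each vertex, the diagonals passing on the left form an initial part of the order. They can therefore be drawn in that order without crossings. Each uses at most three corner tiles there and changes heading by at most 1.

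**Step 4: Starting.** We use the list (F3) for $v_0$.

*Type XYYX or XYYYZ.* The apex is the column YY at $v_0$, with either tile as gate. Each diagonal follows the ring to $e_1$ on its assigned side. The column–row–column layout of the ring shows that it arrives ready.

*Type ZYYZ.* Since $k\ge4$, some interior vertex has $a+b>0$. At the first one, (F2) and reflection let us assume $b=1$, so this vertex forces left. The apex is the right column at $v_0$, and its gate is the right middle tile of $e_1$. All diagonals enter there with heading $-1$. They are all assigned left, so they are ready.

*Type XYZ.* Reflect so that the wall is on the left. The apex is the right column at $v_0$. Suppose it runs along $e_1,\dots,e_j$ and ends at $v_j$.

Define the *detour* as follows. From the gate, go back along the apex column and around $v_0$ onto the wall of $e_1$, arriving with heading 0. Then go forward, passing $v_1,\dots,v_{j-1}$ on the right. These vertices have $b=0$, so the heading stays 0. The segments of the detour form a vertical line followed by a horizontal line.

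Call a diagonal *early* if its last edge is among $e_1,\dots,e_j$. Its target is on the left, and by (F2) it is preceded by a wall. Each early diagonal follows the detour to its last edge, where heading 0 is ready. If $j=q$, all diagonals are early and any gate works. Otherwise $b\ge1$ at $v_j$, and the remaining diagonals start as follows.

- *The left cell of $e_j$ is a floor.* By (F2), $v_j$ forces left. Take the right middle tile of $e_j$ as gate. The remaining diagonals go forward from it with heading $-1$, which is ready.
- *The left cell of $e_j$ is a wall.* Take the last tile of the apex as gate. Diagonals assigned left on $e_{j+1}$ follow the detour and pass $v_j$ on the left. Since $a\le1$, they arrive ready. Diagonals assigned right follow the ring forward from the gate to $e_{j+1}$, and also arrive ready.

The diagonals that use the detour form an initial part of the order. Draw them in parallel around $v_0$. Wherever their forward parts use the right side, draw those parts between the run and their backward parts. This introduces no crossings.

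Every diagonal satisfies the criterion of Step 1. Only the detour can repeat a tile, and it does so at most once. Gates not yet specified may be chosen arbitrarily. ∎

## 5. A wiring of small load

**Lemma 3.** *The network of Lemma 2 has a wiring of load $O(K+1)$.*

*Proof.* We first give the links positive integer weights so that the two circles of each hoop receive the same total weight.

For a circle $\sigma$, let $\bar\sigma$ be the other circle of its hoop. Define a directed multigraph $D$ on the circles, where visiting $\sigma$ means entering its hoop through $\sigma$. Each straight link with ends on $\rho$ and $\tau$ contributes the two arcs

$$\bar\rho\to\tau\qquad\text{and}\qquad\bar\tau\to\rho .$$

Both the indegree and the outdegree of a circle equal the number of Y-cells in its hoop. Hence every weak component of $D$ is strongly connected.

Straight links connect all hoops, since each side link joins the same hoops as a straight link. Whenever a straight link joins two hoops, each circle of one is adjacent in $D$ to a circle of the other. So every component of $D$ contains a circle of every hoop.

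Some straight link has both ends on the same circle. To find it, take the grid boxes of $P$ with least $x$, and among them those with greatest $z$. Choose a maximal row of these in the $y$-direction. Its top faces and its two end faces belong to one hoop. The straight route across its low-$x$ side has both ports on the same circle $\rho$.

This link gives an arc $\bar\rho\to\rho$. Every component of $D$ contains $\rho$ or $\bar\rho$, so $D$ is strongly connected.

Start with weight 1 on every link. The standard links are balanced, since each circle receives three of their ends per Y-cell. For each diagonal, with ends on circles $\rho$ and $\tau$, choose a simple directed path in $D$ from $\tau$ to $\bar\rho$. Add 1 to the weight of the link of each arc on this path.

Together with the diagonal, the path is a closed walk that always leaves a hoop through the circle opposite its entry. It visits each hoop at most twice. The resulting weights are therefore balanced, and each circle receives at most $2K$ beyond its standard weight.

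Draw in each link as many parallel strands as its weight. Cut each hoop along an $x$-parallel side of the central tile of a Y-cell. Number the strand ends on both circles from this cut, and join equal numbers by straight segments. This is a wiring.

The number of segments crossing an $x$-parallel tile side in a hoop is the difference between the numbers of ends preceding that side on the two circles. Both circles have the same sequence of straight ports and columns, and each column has two standard ends. So the difference is at most $2+2K$.

A tile outside the hoops is visited at most twice by standard links, each of weight at most $1+2K$. It is visited at most twice by each of the $K$ diagonals, each of weight 1. The load is thus $O(K+1)$. ∎

## 6. Splicing

**Lemma 4.** *Suppose every hole of a network has size at most 3. If the network has a wiring of load $L$, then it has a wiring of load at most $10(L+1)$ that consists of one curve.*

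*Proof.* Thicken each curve into a thin annulus. Call the two boundary curves of each annulus its *rims*.

The rest of the network consists of *gaps*, which lie between consecutive passages in a hoop, and *corridors*, which run along links. A gap has two ends on the hoop circles and two long sides on rims. Picture it from outside $P$ with its ends on the left and right, so that it has an upper and a lower side.

Following the rims along links groups the gap ends into cycles, called *nodes*. A node is of one of two kinds:

- two gap ends joined by a corridor between parallel strands;
- the $s$ gap ends around a hole of size $s$, joined cyclically by corridors.

Since $s\le3$, **any two gap ends of a node are joined by a corridor**. This is the only use of the hypothesis on holes.

Let $G$ be the multigraph whose vertices are the nodes and whose edges are the gaps. With its cyclic order at each node, $G$ is a ribbon graph whose boundary cycles are exactly the rims.

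**Step 1: Walk around a tree in each component of $G$.** Consider a component with $d$ rims. We construct $d$ disjoint arcs, called *connectors*, that join these rims in a single cycle. In particular, each rim receives two connector ends.

If $d=1$, use one arc across a gap, from its lower side to its upper side.

Suppose $d\ge2$, and take a spanning tree $T$ of the component. Every rim runs along some gap outside $T$. Otherwise that rim would trace the entire contour of $T$ without meeting another edge. The component would then equal $T$ and have only one rim.

For each rim, choose one of its sides along a gap outside $T$. If it is the upper side, select the left half of that gap. If it is the lower side, select the right half. Different rims select different half-gaps.

Attach the selected half-gaps to $T$ as pendant edges, and take the smallest subtree containing them. This tree $T'$ has exactly $d$ leaves, one for each rim. Bend each leaf to touch the chosen side of its gap.

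Now draw the contour of $T'$. It has two parallel strands along each edge. At a node of degree 2 in $T'$, both strands use a corridor joining the two gap ends. At a node of degree 3, the three strands use the three corridors around the hole. Break the contour at each leaf, and end its two strands at neighbouring points of the rim.

This gives the required connectors, with at most two strands in each corridor. Apart from its first and last pieces, each connector crosses gaps from end to end and follows links lengthwise.

**Step 2: Add spirals.** Give each annulus coordinates $(\theta,t)\in(\mathbb R/\mathbb Z)\times[0,1]$, compatible with the orientation of $S$, such that ports meet it in segments of constant $\theta$.

There are two connector ends on each rim, and hence two ways to match the ends on $t=0$ with those on $t=1$. For either matching, choose lifts $a_1<a_2<a_1+1$ and $b_1<b_2<b_1+1$ of their $\theta$-coordinates, with $a_i$ matched to $b_i$.

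The two differences $b_i-a_i$ differ by less than 1. After adding the same integer to both $b_i$, we may assume that

$$1<b_i-a_i<3\qquad(i=1,2).$$

The straight segments from $(a_i,0)$ to $(b_i,1)$ project to two disjoint spirals. Each winds around the annulus more than once and less than three times.

For every choice of matchings, the spirals and connectors form a wiring. Every link is used, because each spiral follows the whole of its original curve. It remains to check the hoop visits in which a connector meets a spiral.

Positive slope is preserved by a half-turn. So, however the annulus is directed, a spiral leaves the upper side of a gap toward the right and leaves the lower side toward the left. It then exits the hoop, since it makes more than one full turn.

A connector from a tree reaches an upper side from the left and a lower side from the right. Together with its spiral, it therefore crosses the hoop from one circle to the other. The connector used when $d=1$ joins a spiral going left to one going right, with the same result.

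**Step 3: Obtain one curve.** Choose the matchings to minimize the number of curves. If the two spirals of an annulus belonged to different curves, changing its matching would splice those curves into one. So both spirals of every annulus belong to the same curve.

Connectors join all the annuli into a connected graph. Indeed, the network is connected and every link is used, so the annuli are connected through gaps. The two rims of a gap lie in the same component of $G$, whose rims are joined in a cycle of connectors. Hence there is only one curve.

**Step 4: Bound the load.** In a link, each old strand gives rise to at most six spiral strands, together with at most two connector strands on each side. Thus every tile side not interior to a hoop is crossed at most $10L$ times.

In the universal cover of a hoop, number the old passages consecutively by integers. A new passage starts in the port of an old passage $i$ on the first circle and ends in the port of an old passage $i'$ on the second, where $|i-i'|\le1$. Each old end accounts for at most ten new ends. Straighten the new passages into segments, which keeps them disjoint.

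Fix a lift of an $x$-parallel tile side. Let $\alpha$ and $\beta$ be the largest indices whose old ends precede it on the first and second circle, respectively. Then $|\alpha-\beta|\le L$. A new passage crosses this side only if

$$i\le\alpha\ \text{ and }\ i'>\beta,\qquad\text{or}\qquad i>\alpha\ \text{ and }\ i'\le\beta .$$

This leaves at most $L+1$ values of $i$, and hence at most $10(L+1)$ crossings. ∎

## 7. Proof of the theorem

Section 3 and Lemma 2 give a network whose holes have size at most 3. By Lemma 3 it has a wiring of load $O(K+1)$. By Lemma 4 it has a wiring of load $O(K+1)$ that consists of one curve. Lemma 1 turns this curve into an unfolding with refinement $O(K+1)$.

Finally, $K\le\kappa\le n$ by (1). None of the constants depends on the genus. ∎

## References

1. T. Biedl, E. Demaine, M. Demaine, A. Lubiw, M. Overmars, J. O'Rourke, S. Robbins, S. Whitesides. Unfolding some classes of orthogonal polyhedra. *Proc. CCCG*, 1998.
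2. Y.-J. Chang, H.-C. Yen. Unfolding orthogonal polyhedra with linear refinement. *Proc. ISAAC*, 2015.
3. M. Damian, E. Demaine, R. Flatland. Unfolding orthogonal polyhedra with quadratic refinement: the delta-unfolding algorithm. *Graphs and Combinatorics*, 2014. arXiv:1112.4791.
4. M. Damian, E. Demaine, R. Flatland. Unfolding orthogrids with constant refinement. arXiv:1310.4561.
5. M. Damian, E. Demaine, R. Flatland, J. O'Rourke. Unfolding genus-2 orthogonal polyhedra with linear refinement. *Graphs and Combinatorics* 33 (2017), 1357–1379.
6. M. Damian, R. Flatland. Unfolding polycube trees with constant refinement. arXiv:1811.01842.
7. M. Damian, R. Flatland, J. O'Rourke. Epsilon-unfolding orthogonal polyhedra. *Graphs and Combinatorics*, 2007. arXiv:cs/0602095.
8. M. Damian, R. Flatland, J. O'Rourke. Unfolding Manhattan towers. arXiv:0705.1541.
9. E. Demaine, M. Demaine, D. Eppstein, G. Frederickson, E. Friedman. Hinged dissection of polyominoes and polyforms. arXiv:cs/9907018.
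10. E. Demaine, D. Eppstein, J. Erickson, G. Hart, J. O'Rourke. Vertex-unfoldings of simplicial polyhedra. arXiv:cs/0107023.
11. E. Demaine, J. O'Rourke. *Geometric Folding Algorithms*. Cambridge University Press, 2007.
12. K.-Y. Ho, Y.-J. Chang, H.-C. Yen. Unfolding some classes of orthogonal polyhedra of arbitrary genus. *Journal of Combinatorial Optimization*. doi:10.1007/s10878-018-0299-1.
13. A. Kotzig. Moves without forbidden transitions in a graph. *Matematický časopis* 18 (1968), 76–80.
14. R. Penner, J. Harer. *Combinatorics of Train Tracks*. Princeton University Press, 1992.
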